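\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of logarithmic stability in thermoacoustic tomography with an arbitrary elliptic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In thermoacoustic tomography one recovers the initial state of a wave from its trace on a surface. Klibanov proved that this problem is logarithmically stable for a general elliptic operator, with complete or incomplete data. His proof imports two Carleman estimates and an earlier stability theorem. We replace all three by one inequality, which is proved here by the product rule. Both stability theorems follow, as does the convergence of the Quasi-Reversibility Method. For incomplete data the power of the logarithm improves from $1/2$ to $1$.
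\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short, self-contained proof of the stability theorems of Klibanov \cite{K}. In thermoacoustic tomography an electromagnetic pulse heats a tissue, which then emits a sound wave. The initial pressure shows where energy was absorbed, and one wants to find it from the wave recorded outside the tissue. The theorems of \cite{K} require no non-trapping or monotonicity condition on the medium.

A classical transform reduces the problem to estimating the initial value of a solution of a parabolic equation by its lateral Cauchy data. Suppose that these data have size $F$ and the solution has size at most $N$. We show that in the middle of a time interval $(0,T)$ the solution is $O(N^{1-\rho}F^{\rho})$, uniformly in $T$, once $T\ln(N/F)$ exceeds a fixed constant. The smallest admissible $T$ gives the logarithmic estimates, and $T=1$ gives the H\"older estimate.

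The proof is short because the exponent of our Carleman weight,
\[
\ell(x,t)=\lambda\bigl(\phi(x)-h(t/T)\bigr),
\]
has a spatial gradient independent of $t$. The positivity to be checked is therefore that of the elliptic case. The length $T$ enters through a single remainder of order $1/T$, against a main term of order $\lambda$. We need no cut-off functions, no integration over level sets of the weight, and no estimate for the backward parabolic problem. The only PDE result we quote is the Schauder estimate for the forward problem. It serves, as in \cite{K}, only to translate the hyperbolic problem into the parabolic one.

\subsection{Statements of inverse problems}

Throughout, $\Omega$ is a bounded $C^3$ domain in the half-space $\{x_1>0\}$ of $\R^n$, with outer normal $\mathbf n$. We write $x=(x_1,\overline x)$, $\nabla=\nabla_x$ and
\[
Q_T=\Omega\times(0,T),\quad S_T=\partial\Omega\times(0,T),\quad P=\{x_1=0\},\quad P_T=P\times(0,T).
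\]
The norm of $H^{1,0}$ is $(\int w^2+|\nabla w|^2)^{1/2}$. Fix $\alpha\in(0,1)$ and an operator
\[
Lu=\sum_{i,j=1}^n a_{ij}(x)u_{x_ix_j}+\sum_{j=1}^n b_j(x)u_{x_j}+b_0(x)u
\]
with coefficients in $C^{2+\alpha}(\R^n)$. The matrix $a=(a_{ij})$ is symmetric, and $a\xi\cdot\xi\ge\mu|\xi|^2$ for a constant $\mu>0$. For $f\in C^3(\R^n)$ vanishing outside $\Omega$, let $u$ solve
\begin{equation}
u_{tt}=Lu\ \text{ in }\R^n\times(0,\infty),\qquad u(x,0)=f(x),\quad u_t(x,0)=0. \label{wave}
\end{equation}
As in \cite{K}, we assume that $\|u\|_{C^3(\R^n\times[0,T])}\le Be^{dT}$ for all $T>0$ and some $B,d>0$.

\medskip
\textbf{Inverse Problem 1 (IP1, complete data).} \emph{Find $f$ from $\varphi_1=u|_{S_\infty}$.}

\textbf{Inverse Problem 2 (IP2, incomplete data).} \emph{Find $f$ from $\varphi_2=u|_{P_\infty}$.}
\medskip

Both problems are linear. Stability thus means a bound for $f$ in terms of a number $\delta>0$ such that, respectively,
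\begin{equation}
\|\varphi_1\|_{C^3(\overline S_T)}\le\delta e^{dT}\quad\text{or}\quad
\|\varphi_2\|_{C^3(\overline P_T)}\le\delta e^{dT}\qquad\text{for all }T>0. \label{delta}
\end{equation}
For IP2 we keep the geometry of \cite{K}. Put
\begin{gather*}
\Pi=(0,1)\times(-1,1)^{n-1},\qquad \Phi=\Pi\times(0,1),\qquad \partial_1\Phi=(\partial\Pi\cap P)\times(0,1),\\
\Omega_0=\{x_1>0,\ x_1+|\overline x|^2<1/4\},\qquad
D_{1/2}=\{(x,t):x_1>0,\ x_1+|\overline x|^2<t(1-t)\}.
\end{gather*}
After a dilation of $(x,t)$ in (\ref{wave}) we may assume in IP2 that $\Omega\subset\Omega_0$.

\subsection{Brief overview of earlier work}

Theorems 2.1, 2.2 and 3.1 below correspond to the theorems with the same numbers in \cite{K}. There, the complete data case is deduced from Theorem 2 of \cite{K06}. The incomplete data case rests on a special Carleman estimate of Klibanov and Tikhonravov \cite{KT} in a thin strip, with the weight
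\[
\exp\Bigl[\varepsilon^{-1}\bigl(x_1+|\overline x|^2+(t-\varepsilon)^2/\varepsilon^2+1/4\bigr)^{-\nu}\Bigr].
\]
A second Carleman estimate, from \cite{LRS}, is used for the H\"older bound. None of these three results is used here. However, we take from \cite{K,KT} the idea of reaching $t=0$ through a strip of width about $1/\ln(1/F)$.

Another route to initial conditions combines an observability inequality with logarithmic convexity; see \cite{LYZ} and the survey \cite{Ch}. It needs a well-posed forward problem, whereas Theorem 2.2 prescribes nothing on the unobserved faces. Estimates in the whole time cylinder from lateral Cauchy data were obtained by Bourgeois \cite{B} for the heat operator in a special geometry, and by Choulli and Yamamoto \cite{CY} in general, with an iterated logarithm.

The argument closest to ours is that of Huang, Imanuvilov and Yamamoto \cite{HIY}. They apply a quoted Carleman estimate in a whole cylinder, without cut-offs, and let the weight suppress the unknown boundary terms. This gives H\"older stability on a fixed time interval away from $t=0$. We use their device in Lemma 2.2. The splitting of the conjugated operator in Lemma 2.1 is the classical one of Fursikov and Imanuvilov \cite{FI}; see \cite{CY} for that computation with boundary terms, and also for the use of parabolic rescaling. Weights that add a function of $t$ to a function of $x$ occur, for example, in \cite{FV}. Our contribution is the observation that with such a weight the short classical computation is already uniform in thin cylinders, and that this one fact yields all the estimates of \cite{K}.

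\section{Logarithmic Stability}

The letters $c,C$ denote positive constants which may change from line to line. They never depend on the function being estimated, on the bounds assumed for it and its data, or on the parameters $\lambda,T,r$ below.

\subsection{Transformation}

This reduction is the one in \cite{K}; see also \cite{LRS}. Set
\[
v(x,t)=(\mathcal Lu)(x,t)=\frac2{\sqrt\pi}\int_0^\infty e^{-y^2}u(x,2y\sqrt t)\,dy,\qquad 0\le t\le1.
\]
Since $u_t(x,0)=0$, integration by parts gives $v_t=\mathcal L(u_{tt})$. Hence
\[
v_t=Lv,\qquad v(x,0)=f(x).
\]
The transform takes a function whose $C^1$ norm grows at most like $e^{dT}$ to a bounded function which is Lipschitz in $(x,\sqrt t)$. Apply this to the derivatives of $u$ of order at most two, and note that $\nabla v_t=\mathcal L(\nabla u_{tt})$ is bounded. We get $v\in C^{2+\alpha,1+\alpha/2}(\R^n\times[0,1])$. In the same way, (\ref{delta}) bounds the $C^{2+\alpha,1+\alpha/2}$ norm of $v|_{S_1}$, respectively $v|_{P_1}$, by $C\delta$.

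Let $\mathcal O$ be $\R^n$, a half-space, or $\R^n\setminus\overline\Omega$. The Schauder estimate \cite[Chapter IV, Theorems 5.1, 5.2]{LSU} states that every solution of $v_t=Lv$ in $C^{2+\alpha,1+\alpha/2}(\overline{\mathcal O}\times[0,1])$ has norm at most
\[
C\bigl(\|v(\cdot,0)\|_{C^{2+\alpha}(\overline{\mathcal O})}+\|v\|_{C^{2+\alpha,1+\alpha/2}(\partial\mathcal O\times[0,1])}\bigr).
\]
Since $f=0$ outside $\Omega$, the choices $\mathcal O=\R^n\setminus\overline\Omega$, $\{x_1<0\}$ and $\R^n$ give
\begin{align}
\|v\|_{H^1(S_1)}+\|\partial_{\mathbf n}v\|_{L_2(S_1)}&\le\overline C\delta\quad\text{in IP1},\label{d1}\\
\|v\|_{H^1(\partial_1\Phi)}+\|v_{x_1}\|_{L_2(\partial_1\Phi)}&\le\widetilde C\delta\quad\text{in IP2},\label{d2}\\
\|v\|_{C^1(\overline\Phi)}&\le C\|f\|_{C^{2+\alpha}(\overline\Omega)},\label{d3}
\end{align}
where $\overline C=\overline C(L,\Omega,d)$ and $\widetilde C=\widetilde C(L,d)$.

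\subsection{An estimate in a thin cylinder}

Let $G$ be a bounded Lipschitz domain, and let $\psi\in C^\infty(\R^n)$ have no critical points in $\overline G$. Write $G_T=G\times(0,T)$ and $[w]^2=w^2+|\nabla w|^2+w_t^2$. In this subsection the constants depend on $L$ only through $\mu$ and upper bounds for $\|a_{ij}\|_{C^1(\overline G)}$ and $\|b_j\|_{C(\overline G)}$.

\medskip
\textbf{Lemma 2.1.} \emph{There is a number $\nu\ge2$, independent of the $b_j$, with the following property. Let $h\in C^2[0,1]$ and}
\[
\phi=e^{\nu\psi},\qquad \ell(x,t)=\lambda\bigl(\phi(x)-h(t/T)\bigr).
\]
\emph{Then there are constants $A_0\ge1$ and $C$ such that for $0<T\le1$, $\lambda T\ge A_0$ and $w\in C^{2,1}(\overline G_T)$,}
\begin{multline}
\int_{G_T}(w^2+|\nabla w|^2)e^{2\ell}\le C\lambda^2\Bigl(\int_{G_T}(w_t-Lw)^2e^{2\ell}\\
+\int_{\partial G\times(0,T)}[w]^2e^{2\ell}+\int_{G\times\{0,T\}}(w^2+|\nabla w|^2)e^{2\ell}\Bigr).\label{carl}
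\end{multline}

\textbf{Proof.} By averaging $w$ over short time intervals we may assume that $\nabla w_t$ is continuous. Put $Z=a\nabla\psi$ and $s=Z\cdot\nabla\psi$, so that $s\ge c$. Define
\[
X=a\nabla\phi=\nu\phi Z,\qquad \sigma=X\cdot\nabla\phi=\nu^2\phi^2s,\qquad m=2\nu^2\phi s,\qquad q=\lambda^2\sigma+\ell_t.
\]
Here $X,\sigma,m$ depend only on $x$, and $\ell_t$ depends only on $t$. For $z=e^\ell w$ let
\[
I_1=-\dv(a\nabla z)-qz,\qquad I_2=z_t+2\lambda X\cdot\nabla z+\lambda mz.
\]
Then
\begin{equation}
I_1+I_2=e^\ell\bigl(w_t-\dv(a\nabla w)\bigr)+\lambda(m-\dv X)z.\label{sum}
\end{equation}
The product rule gives
\begin{align*}
2I_1I_2&=-\dv(2I_2\,a\nabla z)+2a\nabla z\cdot\nabla I_2-2qzI_2,\\
2a\nabla z\cdot\nabla I_2&=(a\nabla z\cdot\nabla z)_t+2\lambda\dv\bigl((a\nabla z\cdot\nabla z)X\bigr)+2\lambda H(\nabla z)+2\lambda z\,a\nabla m\cdot\nabla z,\\
-2qzI_2&=-(qz^2)_t-2\lambda\dv(qz^2X)+\bigl(q_t+2\lambda\dv(qX)-2\lambda mq\bigr)z^2,
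\end{align*}
where
\[
H(\xi)=2\sum_{i,j,k}a_{ij}(\partial_jX_k)\xi_i\xi_k-\sum_{i,j}\dv(a_{ij}X)\xi_i\xi_j+m\,a\xi\cdot\xi .
\]
With $V=a\nabla z\cdot\nabla z-qz^2$ and $U=2\lambda VX-2I_2\,a\nabla z$, this reads
\begin{gather}
2I_1I_2=V_t+\dv U+2\lambda H(\nabla z)+2\lambda^3\bigl(\dv(\sigma X)-m\sigma\bigr)z^2+R,\label{id}\\
R=2\lambda z\,a\nabla m\cdot\nabla z+\bigl(\ell_{tt}+2\lambda\ell_t(\dv X-m)\bigr)z^2.\notag
\end{gather}
The highest power of $\nu$ arises when the derivative falls on $\phi$. Thus, uniformly in $\overline G$,
\begin{align*}
H(\xi)&=\nu^2\phi\,\bigl(2(Z\cdot\xi)^2+(2-1)s\,a\xi\cdot\xi+O(1/\nu)|\xi|^2\bigr),\\
\dv(\sigma X)-m\sigma&=\nu^4\phi^3\bigl((3-2)s^2+O(1/\nu)\bigr).
\end{align*}
Fix $\nu\ge2$ so large that these are at least $c|\xi|^2$ and $c$, respectively.

Let $\lambda T\ge1$ and $W=|\nabla z|^2+\lambda^2z^2$. Then $e^{2\ell}(w^2+|\nabla w|^2)\le CW$. Since $|\ell_t|\le C\lambda/T$ and $|\ell_{tt}|\le C\lambda/T^2\le C\lambda^2/T$, we have $|R|\le CW/T$. The operator $L-\dv(a\nabla)$ is of first order, so (\ref{sum}) gives
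\[
2I_1I_2\le(I_1+I_2)^2\le2e^{2\ell}(w_t-Lw)^2+CW.
\]
Therefore (\ref{id}) implies
\[
(c\lambda-C/T)\,W\le2e^{2\ell}(w_t-Lw)^2-V_t-\dv U.
\]
If $\lambda T\ge A_0$ with $A_0$ large, the left side is at least $c\lambda W/2$. Finally, $|\ell_t|\le C\lambda^2$ gives $|V|\le C\lambda^2e^{2\ell}(w^2+|\nabla w|^2)$ and $|U|\le C\lambda^3e^{2\ell}[w]^2$. Integrating over $G_T$ and dividing by $\lambda$, we obtain (\ref{carl}). $\square$

\medskip
\textbf{Lemma 2.2.} \emph{Let $\Gamma\subset\partial G$ be closed and $G_0\subset G$ be open and nonempty. Suppose that $\psi\le0$ on $\partial G\setminus\Gamma$ and $\psi\ge1$ in $G_0$. There are $A\ge1$ and $\rho\in(0,1/3]$, with $\rho$ independent of the $b_j$, such that the following holds. Let $0<T\le1$ and $F,N>0$, and let $w\in C^{2,1}(\overline G_T)$ satisfy}
\begin{equation}
\begin{gathered}
\int_{G_T}(w_t-Lw)^2+\int_{\Gamma\times(0,T)}[w]^2\le F^2,\\
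\int_{(\partial G\setminus\Gamma)\times(0,T)}[w]^2+\int_{G\times\{0,T\}}(w^2+|\nabla w|^2)\le N^2.
\end{gathered}\label{hyp}
\end{equation}
\emph{If $T\ln(N/F)\ge A$, then}
\begin{equation}
\|w\|_{H^{1,0}(G_0\times(T/8,\,7T/8))}\le CN^{1-\rho}F^\rho.\label{mid}
\end{equation}
\emph{If $T\ln(N/F)=A$, then also}
\begin{equation}
\|w(\cdot,0)\|_{L_2(G_0)}\le CNT+\int_0^T\|w_t(\cdot,t)\|_{L_2(G_0)}\,dt.\label{init}
\end{equation}

\textbf{Proof.} We have $\phi\ge e^2>3$ in $G_0$. Let $\beta=\max_{\overline G}\phi$. Fix $h\ge0$ with $h(0)=h(1)=\beta$ and $h=0$ on $[1/8,7/8]$. Then $\ell\le\beta\lambda$ everywhere, $\ell\le\lambda$ on both sets in the second line of (\ref{hyp}), and $\ell\ge3\lambda$ in $G_0\times(T/8,7T/8)$. Put $\rho=1/\beta$, $A=\beta A_0$ and $\lambda=\rho\ln(N/F)$. Then $\lambda T\ge A_0$, and (\ref{carl}) gives
\[
e^{6\lambda}\|w\|^2_{H^{1,0}(G_0\times(T/8,\,7T/8))}\le C\lambda^2\bigl(e^{2\beta\lambda}F^2+e^{2\lambda}N^2\bigr)\le Ce^{4\lambda}N^2.
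\]
This is (\ref{mid}), because $e^{-\lambda}=(F/N)^\rho$. If $T\ln(N/F)=A$, then (\ref{mid}) provides a time $t^*\in(0,T)$ with
\[
\|w(\cdot,t^*)\|_{L_2(G_0)}\le CNT^{-1/2}e^{-A_0/T}\le CNT.
\]
Integrating $w_t$ from $0$ to $t^*$, we get (\ref{init}). $\square$

\medskip
Constant factors on the right of (\ref{hyp}) are harmless, since $w$ can be divided by a constant.

\subsection{Logarithmic stability for Inverse Problem 1}

\textbf{Theorem 2.1.} \emph{There are $M>0$ and $\kappa\in(0,1)$, depending only on $L$ and $\Omega$, with the following property. Let $w\in C^{2,1}(\overline Q_1)$ and $g=w(\cdot,0)$ satisfy}
\[
\|w\|_{H^1(S_1)}+\|\partial_{\mathbf n}w\|_{L_2(S_1)}+\|w_t-Lw\|_{L_2(Q_1)}\le F,\qquad\|\nabla g\|_{L_2(\Omega)}\le C_1,
\]
\emph{where $0<F\le\kappa C_1$. Then}
\begin{equation}
\|g\|_{L_2(\Omega)}\le\frac{MC_1}{\sqrt{\ln(C_1/F)}}.\label{t1}
\end{equation}
\emph{In particular, in IP1 suppose that (\ref{delta}) holds, $\|\nabla f\|_{L_2(\Omega)}\le C_1$ and $\overline C\delta\le\kappa C_1$. Then (\ref{t1}) holds with $g=f$ and $F=\overline C\delta$.}

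\medskip
\textbf{Proof.} Put $N=C_1+\|g\|_{L_2(\Omega)}$ and $E(t)=\int_\Omega(w^2+a\nabla w\cdot\nabla w)\,dx$. Integration by parts, justified by averaging in $t$, gives
\begin{align*}
E'+2\int_\Omega w_t^2&=2\int_\Omega w_t\bigl(w+w_t-\dv(a\nabla w)\bigr)+2\int_{\partial\Omega}w_t\,a\nabla w\cdot\mathbf n\\
&\le\int_\Omega w_t^2+CE+C\int_\Omega(w_t-Lw)^2+C\int_{\partial\Omega}[w]^2.
\end{align*}
By Gronwall's inequality,
\[
\max_{[0,1]}E+\|w_t\|_{L_2(Q_1)}^2\le C\bigl(E(0)+F^2\bigr)\le CN^2.
\]
So Lemma 2.2 applies with $G=G_0=\Omega$, $\Gamma=\partial\Omega$, $\psi=1+x_1$ and $T=A/\ln(N/F)$. Here $T\le A/\ln(C_1/F)\le1$ if $\kappa\le e^{-A}$. By (\ref{init}) and the Cauchy--Schwarz inequality,
\[
\|g\|_{L_2(\Omega)}\le CN\sqrt T\le\frac{C\,(C_1+\|g\|_{L_2(\Omega)})}{\sqrt{\ln(C_1/F)}}.
\]
For small $\kappa$ the term containing $g$ on the right is absorbed by the left side, and (\ref{t1}) follows. For IP1 take $w=v$ and use (\ref{d1}). $\square$

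\subsection{Logarithmic stability for Inverse Problem 2}

\textbf{Theorem 2.2.} \emph{There are $M>0$ and $\kappa\in(0,1)$ depending only on $L$, and $\rho\in(0,1/3]$ depending only on its principal part, with the following property. Let $w\in C^{2,1}(\overline\Phi)$ and $g=w(\cdot,0)$, and suppose that}
\begin{equation}
\|w\|_{H^1(\partial_1\Phi)}+\|w_{x_1}\|_{L_2(\partial_1\Phi)}+\|w_t-Lw\|_{L_2(\Phi)}\le F,\qquad\|w\|_{C^1(\overline\Phi)}\le C_2,\label{h2}
\end{equation}
\emph{where $0<F\le\kappa C_2$. Then}
\begin{align}
\|g\|_{L_2(\Omega_0)}&\le\frac{MC_2}{\ln(C_2/F)},\label{t2}\\
\|w\|_{H^{1,0}(D_{1/2})}&\le MC_2^{1-\rho}F^\rho.\label{t3}
\end{align}
\emph{In particular, in IP2 suppose that (\ref{delta}) holds, $\|f\|_{C^{2+\alpha}(\overline\Omega)}\le C_3$ and $\widetilde C\delta\le\kappa C_3$. Then}
\begin{equation}
\|f\|_{L_2(\Omega)}\le\frac{MC_3}{\ln\bigl(C_3/(\widetilde C\delta)\bigr)}.\label{t4}
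\end{equation}

\textbf{Proof.} Use Lemma 2.2 with
\[
G=\Pi,\quad G_0=\Omega_0,\quad\Gamma=\partial\Pi\cap P,\quad\psi=2(1-x_1-|\overline x|^2),\quad N=C_2.
\]
Let $\kappa=e^{-A}$ and $T=A/\ln(C_2/F)\le1$. Since $|w_t|\le C_2$, the right side of (\ref{init}) is at most $CC_2T$. This proves (\ref{t2}). Taking $w=v$ and using (\ref{d2}), (\ref{d3}), we get (\ref{t4}).

We turn to (\ref{t3}). Estimate (\ref{mid}) with $T=1$ shows that (\ref{h2}) implies
\begin{equation}
\|w\|_{H^{1,0}(\Omega_0\times(1/8,\,7/8))}\le CC_2^{1-\rho}F^\rho.\label{unit}
\end{equation}
This holds for every $F>0$, being trivial when $F>\kappa C_2$. To reach the two tips of $D_{1/2}$ we rescale. For $0<r\le1$ and $t_0\in\{0,1-r^2\}$ consider
\[
w_r(y,\tau)=w(ry,\,t_0+r^2\tau),\qquad(y,\tau)\in\Phi.
\]
This function satisfies (\ref{h2}) with the same $C_2$, with $r^{-(n+1)/2}F$ in place of $F$, and with the coefficients $a_{ij}(ry)$, $rb_j(ry)$, $r^2b_0(ry)$. These obey the same bounds as the original ones, so (\ref{unit}) applies to $w_r$ with the same $C$ and $\rho$. Let $K(r,t_0)$ be the image of $\Omega_0\times(1/8,7/8)$ under $(y,\tau)\mapsto(ry,t_0+r^2\tau)$. Changing variables back and using $\rho\le1/3$, we get
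\begin{equation}
\|w\|_{H^{1,0}(K(r,t_0))}\le Cr^{n/2-\rho(n+1)/2}C_2^{1-\rho}F^\rho\le Cr^{1/6}C_2^{1-\rho}F^\rho.\label{piece}
\end{equation}
The sets $K(r,t_0)$ with $r^2=1,\frac12,\frac14,\dots$ cover $D_{1/2}$. Indeed, let $(x,t)\in D_{1/2}$. If $1/4<t<3/4$, this point lies in $K(1,0)$. Otherwise choose $r$ with $r^2/8<\min(t,1-t)\le r^2/4$. Then $x_1+|\overline x|^2<r^2/4$, so $x/r\in\Omega_0$, and the point lies in $K(r,0)$ or $K(r,1-r^2)$. Summing (\ref{piece}) over these $r$ and $t_0$ gives (\ref{t3}). $\square$

\medskip
\textbf{Remarks 2.1.}

\textbf{1.} The estimates of \cite{K} are written with $\ln(1/F)$ and $C_2F^\rho$. Let $C_j$ be the relevant a priori bound. If $F<\delta_0:=\min(\kappa,C_j)^2$, then $F/C_j\le\sqrt F\le\kappa$. Hence $\ln(C_j/F)\ge\frac12\ln(1/F)$ and $C_j^{1-\rho}F^\rho\le C_jF^{\rho/2}$. This recovers all the estimates in Theorems 2.1 and 2.2 of \cite{K}, with $\ln$ in place of $\sqrt{\ln}$ in the latter.

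\textbf{2.} For $C_j\ge1$ this $\delta_0$ does not depend on $C_j$. Theorem 2.2 of \cite{K} lists no dependence of $\delta_0$ on $C_2$ or $C_3$, and must be read with these bounds kept away from zero. Otherwise, applying it to $\varepsilon w$ and letting $\varepsilon\to0$ would give $g=0$.

\textbf{3.} In the arXiv text of \cite{K}, the H\"older estimate is derived from a Carleman estimate in $\{x_1>0,\ x_1+|\overline x|^2+(t-1/2)^2<1/2\}$. That set extends beyond $0<t<1$. The rescaling above avoids this difficulty and keeps the whole of $D_{1/2}$.

\section{The Quasi-Reversibility Method}

We finish with the method of Latt\`es and Lions \cite{LL} in the setting of \cite{K}, that is, for IP2 with $n=3$. Subtracting from $v$ an extension of its Cauchy data leads to an equation $\widehat v_t-L\widehat v=p$ in $\Phi$ with zero Cauchy data on $\partial_1\Phi$. Let
\[
H_0^4(\Phi)=\{w\in H^4(\Phi):w=w_{x_1}=0\text{ on }\partial_1\Phi\}.
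\]
For $p\in L_2(\Phi)$ and $\gamma>0$, the Riesz theorem shows that
\[
J_\gamma(w)=\|w_t-Lw-p\|_{L_2(\Phi)}^2+\gamma\|w\|_{H^4(\Phi)}^2
\]
has a unique minimizer $u_\gamma$ in $H_0^4(\Phi)$. Let $\kappa$ and $\rho$ be as in Theorem 2.2.

\medskip
\textbf{Theorem 3.1.} \emph{Let $v^*\in H_0^4(\Phi)$ solve $v^*_t-Lv^*=p^*$, with $\|v^*\|_{H^4(\Phi)}\le Y$. Suppose that $\|p-p^*\|_{L_2(\Phi)}\le\omega$, where $0<\omega\le\min(\kappa,Y)^2$, and take $\gamma=\omega$. Then}
\[
\|(u_\gamma-v^*)(\cdot,0)\|_{L_2(\Omega)}\le\frac{CY}{\ln(1/\omega)},\qquad
\|u_\gamma-v^*\|_{H^{1,0}(D_{1/2})}\le CY\omega^{\rho/2}.
\]

\textbf{Proof.} We have $J_\gamma(u_\gamma)\le J_\gamma(v^*)\le\omega^2+\omega Y^2\le2\omega Y^2$. Hence $w=u_\gamma-v^*$ satisfies
\[
\|w\|_{H^4(\Phi)}\le3Y,\qquad\|w_t-Lw\|_{L_2(\Phi)}\le3Y\sqrt\omega.
\]
Since $\Phi\subset\R^4$, the space $H^4(\Phi)$ embeds in $C^1(\overline\Phi)$. Thus $\|w\|_{C^1(\overline\Phi)}\le C_0Y$ for a constant $C_0\ge3$, and Theorem 2.2 extends to $H^4(\Phi)$ by density. Apply it with $C_2=C_0Y$ and $F=C_0Y\sqrt\omega$. $\square$

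\medskip
\textbf{Remark 3.1.} For $Y\ge1$ the condition on $\omega$ does not involve $Y$. For small $Y$ some such condition is necessary, since every $Y>0$ is admissible when $v^*=0$.

\begin{thebibliography}{99}

\bibitem{B} L. Bourgeois, Quantification of the unique continuation property for the heat equation, \emph{Math. Control Relat. Fields} 7 (2017), 347--367.

\bibitem{Ch} S. E. Chorfi, Logarithmic convexity of evolution equations and application to inverse problems, arXiv:2506.19954.

\bibitem{CY} M. Choulli and M. Yamamoto, Logarithmic stability of parabolic Cauchy problems, arXiv:1702.06299.

\bibitem{FV} E. Francini and S. Vessella, Carleman estimates for the parabolic transmission problem and H\"older propagation of smallness across an interface, arXiv:1706.03395.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

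\bibitem{HIY} X. Huang, O. Yu. Imanuvilov and M. Yamamoto, Stability for inverse source problems by Carleman estimates, arXiv:1912.10484.

\bibitem{K06} M. V. Klibanov, Estimates of initial conditions of parabolic equations and inequalities via lateral Cauchy data, \emph{Inverse Problems} 22 (2006), 495--514.

\bibitem{K} M. V. Klibanov, Thermoacoustic tomography with an arbitrary elliptic operator, arXiv:1208.5187.

\bibitem{KT} M. V. Klibanov and A. V. Tikhonravov, Estimates of initial conditions of parabolic equations and inequalities in infinite domains via lateral Cauchy data, \emph{J. Differential Equations} 237 (2007), 198--224.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, AMS, Providence, 1968.

\bibitem{LL} R. Latt\`es and J.-L. Lions, \emph{The Method of Quasi-Reversibility: Applications to Partial Differential Equations}, Elsevier, New York, 1969.

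\bibitem{LRS} M. M. Lavrent'ev, V. G. Romanov and S. P. Shishatskii, \emph{Ill-Posed Problems of Mathematical Physics and Analysis}, AMS, Providence, 1986.

\bibitem{LYZ} J. Li, M. Yamamoto and J. Zou, Conditional stability and numerical reconstruction of initial temperature, \emph{Commun. Pure Appl. Anal.} 8 (2009), 361--382.

\end{thebibliography}

\end{document}
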